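\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\CM}{\mathcal M}

\begin{document}

\begin{center}
{\large\bf Completeness and Transitivity on Mixture Sets:\\ A Short Proof by First Indifference}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Galaabaatar, Khan and Uyan{\i}k showed that a non-trivial, semi-transitive relation on a generalized mixture set is complete and transitive once it is mixture-continuous and Archimedean. This note gives a simpler proof. Given non-indifferent alternatives $a,b$ and a third alternative $z$, move from $z$ towards $a$ and stop at the first mixture indifferent to $a$ or to $b$. This shows that the relation in which $a$ stands to $b$ also holds between $a$ and $z$, or between $z$ and $b$. Completeness and transitivity both follow by logic alone. The proof does not need the strict sections to be open, and it appeals once to connectedness and once to the Archimedean property.

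\medskip
\noindent{\it Journal of Economic Literature} Classification Numbers: C00, D01, D81

\noindent{\it Running Title:} First Indifference

\section{Introduction}

Galaabaatar-Khan-Uyan{\i}k (2019), henceforth GKU, prove that two familiar continuity postulates, together with a weak consistency requirement, force a non-trivial preference relation on a generalized mixture set to be complete and transitive.\footnote{Numbered statements of GKU refer to arXiv:1810.02454. The theorem proved here is their Theorem 1.} Their theorem carries the work of Eilenberg (1941), Sonnenschein (1965) and Schmeidler (1971) from connected topological spaces to the setting of Herstein-Milnor (1953) and Fishburn (1982). It also dispenses with the independence and related assumptions under which Dubra (2011), Karni-Safra (2015) and McCarthy-Mikkola (2018) had obtained completeness.

The existing route to the theorem begins by proving that the sections of strict preference are open. It then gives one topological argument for strictly ranked pairs, and a different one for incomparable pairs. The point of this note is that the first step can be skipped and the other two made into one. Strict preference and incomparability obey the same law,
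\[
a\mathrel{R}b \quad\Longrightarrow\quad a\mathrel{R}z \ \text{ or } \ z\mathrel{R}b,
\]
and they obey it for the same reason. Along a segment, the comparison with a fixed alternative can change only by passing through indifference. So one may travel from $z$ until the first of the indifference classes of $a$ and $b$ is reached, without disturbing the comparison with the other.

Section 2 gives the definitions, Section 3 the result, and Section 4 a comparison with earlier proofs. The whole argument is in Section 5 and relies on no result from the literature. Section 6 contains two examples.

\section{Notation and Preliminary Concepts}

Greek letters stand for numbers in $[0,1]$. Let $\succcurlyeq$ be a binary relation on a set $\CM$. For any $x,y\in\CM$, exactly one of the following holds:
\[
\begin{array}{llll}
x\succ y: & x\succcurlyeq y \text{ and } y\not\succcurlyeq x, \qquad & x\sim y: & x\succcurlyeq y \text{ and } y\succcurlyeq x,\\
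x\prec y: & x\not\succcurlyeq y \text{ and } y\succcurlyeq x, & x\bowtie y: & x\not\succcurlyeq y \text{ and } y\not\succcurlyeq x.
\end{array}
\]
Write $r(x,y)\in\{\succ,\prec,\sim,\bowtie\}$ for the one that does, and note that $r(x,y)$ determines $r(y,x)$. Call $x$ and $y$ {\it comparable} unless $x\bowtie y$. The relation is {\it complete} if all pairs are comparable, {\it non-trivial} if $x\succ y$ for some pair, and {\it semi-transitive} if each of $x\succ y\sim z$ and $x\sim y\succ z$ implies $x\succ z$.

\begin{definition}
Suppose that $\succcurlyeq$ is reflexive and $\sim$ is transitive. Then $\CM$ is a {\it generalized mixture set} induced by $\sim$ if it carries an operation $(x,\lambda,y)\mapsto x\lambda y\in\CM$ satisfying
\[
\begin{array}{ll}
\text{(M1)}\ \ x1y\sim x, & \text{(M3)}\ \ (x\mu y)\lambda y\sim x(\lambda\mu)y,\\
\text{(M2)}\ \ x\mu y\sim y(1-\mu)x,\qquad & \text{(M4)}\ \ (x\alpha y)\mu(x\beta y)\sim x(\mu\alpha+(1-\mu)\beta)y.
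\end{array}
\]
\end{definition}

\noindent For a relation $R$ on $\CM$, put $A_R(x,y,z)=\{\lambda \mid x\lambda y\mathrel{R}z\}$. As usual, $\preccurlyeq$ is the inverse of $\succcurlyeq$.

\begin{definition}
The relation $\succcurlyeq$ is {\it mixture-continuous} if all the sets $A_\succcurlyeq(x,y,z)$ and $A_\preccurlyeq(x,y,z)$ are closed. It is {\it Archimedean} if, whenever $x\succ y$,
\begin{itemize}
\item[(A1)] for each $z\bowtie y$ there is $\mu\in(0,1)$ with $x\mu z\succ y$, and
\item[(A2)] for each $w\bowtie x$ there is $\mu\in(0,1)$ with $x\succ y\mu w$.
\end{itemize}
\end{definition}

\noindent This is GKU's weak Archimedean property, which is implied by the customary strong one. They print (A1) and (A2) in a single sentence, but the clauses must be read separately, as above. That is how the proof of their Proposition 1 applies them, and how their Example 4 is classified. Example \ref{ex:joint} below shows that the theorem would be false if the clauses were required only when both $z$ and $w$ exist.

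Throughout Sections 2, 3 and 5, $\succcurlyeq$ is a reflexive, semi-transitive, mixture-continuous and Archimedean relation with $\sim$ transitive, and $\CM$ is a generalized mixture set induced by $\sim$. Two preliminary facts are needed. The first restates the consistency assumptions.

\begin{observation}\label{obs:sub}
The value of $r(x,y)$ is unchanged when either argument is replaced by an indifferent one.
\end{observation}

\noindent The second is an intermediate value property that allows for incomparability.

\begin{lemma}\label{lem:const}
Let $x,y,c\in\CM$, and let $J\subseteq[0,1]$ be a closed interval such that $x\lambda y\not\sim c$ for all $\lambda\in J$. Then $r(x\lambda y,c)$ is constant on $J$.
\end{lemma}

\section{The Result: Statement and Discussion}

\begin{theorem}[Galaabaatar-Khan-Uyan{\i}k]\label{thm:main}
Let $\succcurlyeq$ be a reflexive relation whose symmetric part $\sim$ is transitive, on a generalized mixture set induced by $\sim$. If $\succcurlyeq$ is non-trivial, semi-transitive, mixture-continuous and Archimedean, then it is complete and transitive.
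\end{theorem}

\noindent Both conclusions come from one statement about triples.

\begin{lemma}\label{lem:triple}
If $a\not\sim b$, then for every $z\in\CM$,
\[
r(a,b)=r(a,z)\quad\text{or}\quad r(a,b)=r(z,b).
\]
\end{lemma}

\noindent When $a\succ b$, the lemma says that $\succ$ is negatively transitive. When $a\bowtie b$, it says that comparability is transitive. Its proof never asks which of these is the case.

The proof also uses a little less than the theorem assumes. Axiom (M3) plays no part, and in (A1) and (A2) it is enough that the mixture be comparable with $y$ and $x$, respectively.

\section{Relation to the Antecedent Literature}

GKU's proof has three topological parts. Their Proposition 1 shows that the sets $A_\succ$ and $A_\prec$ are open, by splitting $A_{\bowtie}$ into its component intervals. Their Claim 1 proves negative transitivity of $\succ$. It selects two least weights, invokes connectedness three times to pass back and forth between two indifference classes, and composes the resulting mixtures by (M3). Their Claim 2 obtains completeness from a further set that is both open and closed.

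That proof is not the right benchmark, since its middle part can be shortened by a known method. For $x\succ y$, Schmeidler (1971) observes that the set of $z$ with $x\succ z$ or $z\succ y$ is both open and closed. Khan-Uyan{\i}k (2021, Theorem 2) extend his approach to semi-transitive relations on connected spaces.\footnote{See Khan-Uyan{\i}k (2020) for this argument in the anti-symmetric case, and Giarlotta-Watson (2020) for an extension of Schmeidler's theorem to pairs of relations.} Applied along a segment, this argument replaces Claim 1, and the outcome is the shortest earlier route that I know. It still requires the openness proposition, a union of sections for strictly ranked pairs, and an intersection of sections for incomparable pairs. The last of these has two cases, according as the pair has a common upper or a common lower bound. Table \ref{tbl} summarizes the comparison.

\begin{table}[ht]
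\centering\small
\begin{tabular}{lccc}
\hline
 & GKU & GKU with Schmeidler's union & This note\\
\hline
Openness of $A_\succ$ and $A_\prec$ needed & yes & yes & no\\
Separate arguments for $\succ$ and $\bowtie$ & yes & yes & no\\
Topological steps & 3 & 3 & 2\\
Appeals to connectedness & 4 & 2 & 1\\
\hline
\end{tabular}
\caption{Three routes to Theorem \ref{thm:main} (mirror-image cases not counted)}\label{tbl}
\end{table}

Several ingredients below are borrowed. Observation \ref{obs:sub} is Rader's (1963) view of semi-transitivity as a ranking of indifference classes. For complete and transitive relations, Lemma \ref{lem:const} is essentially the solvability theorem of Herstein-Milnor (1953). Its proof applies the Archimedean property at the edge of an interval of incomparability, as GKU do in their Proposition 1. The use of a least indifferent weight comes from GKU's Claim 1, and they remark in a footnote that the method of that claim could also yield completeness.

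What I have not found elsewhere is the minimization over {\it both} indifference classes at once, which removes the back-and-forth construction, and the resulting single lemma for $\succ$ and $\bowtie$. The openness assertion of GKU's Proposition 1 now becomes a consequence of the theorem. For a trivial relation $A_\succ$ and $A_\prec$ are empty, and for a complete one they are the complements of closed sets.

\section{Proofs}

\begin{proof}[Proof of Observation \ref{obs:sub}]
Let $x\sim x'$. Semi-transitivity gives $x\succ y\Leftrightarrow x'\succ y$ and $x\prec y\Leftrightarrow x'\prec y$. Transitivity of $\sim$ gives $x\sim y\Leftrightarrow x'\sim y$. The fourth case follows by elimination. Hence $r(x,y)=r(x',y)$, and so also $r(y,x)=r(y,x')$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:const}]
Write $p_\lambda=x\lambda y$, and let $K$ be the set of $\lambda\in J$ for which $p_\lambda$ is comparable with $c$. It is the union of the closed sets $J\cap A_\succcurlyeq(x,y,c)$ and $J\cap A_\preccurlyeq(x,y,c)$, which are disjoint by hypothesis. If $K=J$, one of them is all of $J$ by connectedness, and we are done. If $K$ is empty, then $p_\lambda\bowtie c$ throughout $J$.

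Otherwise take $\beta\in J\setminus K$, and let $\alpha$ be a point of the compact set $K$ nearest to $\beta$. Then $p_\beta\bowtie c$, while $p_\alpha\succ c$ or $c\succ p_\alpha$. By (A1) or (A2), respectively, $p_\alpha\mu p_\beta$ is comparable with $c$ for some $\mu\in(0,1)$. By (M4) and Observation \ref{obs:sub}, $\mu\alpha+(1-\mu)\beta\in K$. This point is nearer to $\beta$ than $\alpha$ is, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:triple}]
Write $p_\lambda=a\lambda z$, so that $p_1\sim a$ and $p_0\sim z1a\sim z$ by (M1) and (M2). The set of $\lambda$ with $p_\lambda\sim a$ or $p_\lambda\sim b$ is closed, because $A_\sim=A_\succcurlyeq\cap A_\preccurlyeq$, and it contains $1$. Let $\tau$ be its least element. As $a\not\sim b$, the point $p_\tau$ is indifferent to exactly one of $a,b$. Call that one $d$, and the other $c$. No $p_\lambda$ with $\lambda\in[0,\tau]$ is indifferent to $c$, so Lemma \ref{lem:const} and Observation \ref{obs:sub} give
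\[
r(z,c)=r(p_0,c)=r(p_\tau,c)=r(d,c).
\]
If $c=b$, this reads $r(z,b)=r(a,b)$. If $c=a$, it reads $r(z,a)=r(b,a)$, that is, $r(a,z)=r(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Transitivity.} Let $a\succcurlyeq z\succcurlyeq b$. By Lemma \ref{lem:triple}, $r(a,b)$ is one of $\sim$, $r(a,z)$ and $r(z,b)$. Each of these is $\succ$ or $\sim$, so $a\succcurlyeq b$.

{\it Completeness.} Choose $x\succ y$, and suppose that $u\bowtie v$. Apply Lemma \ref{lem:triple} three times. From $u\bowtie v$ we get $u\bowtie x$ or $x\bowtie v$; interchanging $u$ and $v$ if necessary, assume $u\bowtie x$. From $u\bowtie x$ we get $u\bowtie y$ or $y\bowtie x$, and hence $u\bowtie y$. From $x\succ y$ we get $x\succ u$ or $u\succ y$. This is impossible, since $u$ is comparable with neither $x$ nor $y$.
\end{proof}

\section{An Appendix of Two Examples}

In both examples, $\CM=[0,1]$ and $x\lambda y=\lambda x+(1-\lambda)y$. The first is GKU's Example 4, used here to settle the reading of the Archimedean property.

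\begin{example}\label{ex:joint}
Let $x\succcurlyeq y$ mean that $x=y$ or $x=1$. This relation is reflexive, transitive, non-trivial and incomplete. It is mixture-continuous because each upper and lower section is either finite or all of $[0,1]$. If $x\succ y$, then $x=1$, and no $w$ satisfies $w\bowtie x$. Thus (A2) holds vacuously, as does any condition with the joint premise $x\succ y$, $x\bowtie w$, $y\bowtie z$. But (A1) fails: $1\succ0$ and $\frac12\bowtie0$, while every proper mixture of $1$ and $\frac12$ is incomparable with $0$. Hence Theorem \ref{thm:main} needs (A1) as a separate clause. The inverse relation shows the same for (A2).
\end{example}

\begin{example}
Let $\succcurlyeq$ be equality. All the hypotheses of Theorem \ref{thm:main} hold except non-triviality, and so both lemmas hold, yet no two distinct points are comparable. The single use of non-triviality, in the last paragraph of Section 5, therefore cannot be avoided.
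\end{example}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}
\item Dubra, J. (2011): ``Continuity and completeness under risk,'' {\it Mathematical Social Sciences}, 61, 211--213.
\item Eilenberg, S. (1941): ``Ordered topological spaces,'' {\it American Journal of Mathematics}, 63, 39--45.
\item Fishburn, P. C. (1982): {\it The Foundations of Expected Utility}, Dordrecht: Reidel.
\item Galaabaatar, T., M. A. Khan, and M. Uyan{\i}k (2019): ``Completeness and transitivity of preferences on mixture sets,'' {\it Mathematical Social Sciences}, 99, 49--62; arXiv:1810.02454.
\item Giarlotta, A., and S. Watson (2020): ``A bi-preference interplay between transitivity and completeness: Reformulating and extending Schmeidler's theorem,'' {\it Journal of Mathematical Psychology}, 96.
\item Herstein, I. N., and J. Milnor (1953): ``An axiomatic approach to measurable utility,'' {\it Econometrica}, 21, 291--297.
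\item Karni, E., and Z. Safra (2015): ``Continuity, completeness, betweenness and cone-monotonicity,'' {\it Mathematical Social Sciences}, 74, 68--72.
\item Khan, M. A., and M. Uyan{\i}k (2020): ``On an extension of a theorem of Eilenberg and a characterization of topological connectedness,'' {\it Topology and its Applications}, 273; arXiv:1912.12787.
\item Khan, M. A., and M. Uyan{\i}k (2021): ``Topological connectedness and behavioral assumptions on preferences: A two-way relationship,'' {\it Economic Theory}, 71, 411--460; arXiv:1810.02004.
\item McCarthy, D., and K. Mikkola (2018): ``Continuity and completeness of strongly independent preorders,'' {\it Mathematical Social Sciences}, 93, 141--145.
\item Rader, T. (1963): ``The existence of a utility function to represent preferences,'' {\it Review of Economic Studies}, 30, 229--232.
\item Schmeidler, D. (1971): ``A condition for the completeness of partial preference relations,'' {\it Econometrica}, 39, 403--404.
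\item Sonnenschein, H. (1965): ``The relationship between transitive preference and the structure of the choice space,'' {\it Econometrica}, 33, 624--634.
\end{list}

\end{document}
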